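# Verma Howe duality in all ranks and beyond the semisimple case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacabanne, Tubbenhauer and Vaz found a Howe duality between $U_q(\mathfrak{gl}_2)$ and $U_q(\mathfrak{gl}_n)$ on a sum of tensor products of Verma modules, for parameters that make the first action semisimple. We replace $\mathfrak{gl}_2$ by $\mathfrak{gl}_m$, drop semisimplicity, and determine exactly when the double centralizer property holds. We also describe the non-semisimple blocks and prove an irreducibility criterion for the coloured higher Lawrence–Krammer–Bigelow representations. The ground field is arbitrary and $q$ is not a root of unity. The duality also holds for $q=1$ in characteristic zero.

## 1. Introduction

### 1.1 The bimodule

We treat two cases together.

- **Quantum case.** Here $\Bbbk$ is any field and $q\in\Bbbk^\times$ is not a root of unity. Let $\Lambda$ be the group $\Bbbk^\times$ written additively, and write $q^a$ for the scalar corresponding to $a\in\Lambda$. Thus $\mathbb Z\subset\Lambda$. Put $[a]=(q^a-q^{-a})/(q-q^{-1})$.
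- **Classical case.** Here $\operatorname{char}\Bbbk=0$, $\Lambda=\Bbbk$, $q^a=1$ and $[a]=a$.

Call $a\in\Lambda$ *integral* if $[a+r]=0$ for some $r\in\mathbb Z$. We write $|\alpha|$ for the sum of the entries of a tuple $\alpha$, and $\mathbb N=\{0,1,\dots\}$.

Let $m,n\ge2$. Let $U_m=U_q(\mathfrak{gl}_m)$ have Chevalley generators $e_i,f_i$, and let $U_n=U_q(\mathfrak{gl}_n)$ have Chevalley generators $E_j,F_j$. We regard these as different algebras even if $m=n$.

Fix $\lambda\in\Lambda^n$. Let $P$ have basis $X^A$, where $A=(a_{ij})$ runs over the $m\times n$ matrices with first row in $\lambda+\mathbb Z^n$ and all other entries in $\mathbb N$. The $U_m$-weight of $X^A$ is its vector of row sums, and the $U_n$-weight is its vector of column sums. With $\epsilon_{ij}$ the matrix units, put

$$
\begin{aligned}
e_iX^A&=\sum_j q^{\sum_{t>j}(a_{it}-a_{i+1,t})}[a_{i+1,j}]\,X^{A+\epsilon_{ij}-\epsilon_{i+1,j}},\\
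f_iX^A&=\sum_j q^{-\sum_{t<j}(a_{it}-a_{i+1,t})}[a_{ij}]\,X^{A-\epsilon_{ij}+\epsilon_{i+1,j}},\\
E_jX^A&=\sum_i q^{\sum_{t>i}(a_{tj}-a_{t,j+1})}[a_{i,j+1}]\,X^{A+\epsilon_{ij}-\epsilon_{i,j+1}},\\
F_jX^A&=\sum_i q^{-\sum_{t<i}(a_{tj}-a_{t,j+1})}[a_{ij}]\,X^{A-\epsilon_{ij}+\epsilon_{i,j+1}}.
\end{aligned}\tag{1}
$$

These formulas define commuting actions (see §2). The $U_n$-weight space of weight $\alpha$ is the $U_m$-module
$$P_\alpha=N(\alpha_1)\otimes\cdots\otimes N(\alpha_n),$$
where $N(a)$ is spanned by the single columns with sum $a$. So $N(a)$ is a symmetric power with arbitrary exponent. For non-integral $a$ it is a parabolic Verma module.

For $m=2$, $N(a)$ is a dual Verma module and $P$ is the bimodule of [LTV]. We write both actions on the left, and we have corrected one power of $q$ in their formula for $E_j$ so that it agrees with the coproduct.

We make two harmless normalizations.

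- If $\lambda_j$ is integral, we shift it by an integer so that $[\lambda_j]=0$.
- If $|\lambda|$ is integral, we assume $|\lambda|\in\mathbb Z$. Changing the sign of $q^{\lambda_1}$ only changes the signs of $f_1$, $F_1$ and the first Cartan generators.

Let $P^+\subseteq P$ be spanned by the $X^A$ with $a_{1j}\in\lambda_j+\mathbb N$ whenever $\lambda_j$ is integral. By (1) it is a sub-bimodule, in which the integral columns carry ordinary symmetric powers. We have $P^+=P$ exactly when no $\lambda_j$ is integral.

As in [LTV], an algebra is *dense* in an algebra $\mathcal E$ of operators if, on each finite set of vectors, every element of $\mathcal E$ agrees with an element of the algebra.

### 1.2 Previous results

For $\lambda=0$, the bimodule $P^+$ is that of symmetric Howe duality [How, NYM, Zha].

The best result we know for $P$ is the main theorem of Lacabanne, Tubbenhauer and Vaz [LTV, §2.2]. It concerns $m=2$ and *admissible* $\lambda$, meaning that after reordering no partial sum $\lambda_1+\dots+\lambda_k$ is an integer. In particular $|\lambda|$ is not an integer. It asserts that each action is dense in the centralizer of the other, and that $P$ is a multiplicity-free sum of products of simple modules. The authors ask for a version for $\mathfrak{gl}_m$ and for a non-semisimple version [LTV, §1.3]. They also suspect that density holds without admissibility [LTV, §2.2].

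Their statement needs a correction, because admissibility allows some $\lambda_j$ to be integers. The $X^A$ supported on the first row, with a fixed total sum, span one of their multiplicity modules. If $\lambda_j\in\mathbb Z$, those with $a_{1j}\ge0$ span a proper nonzero submodule.

Related work treats two $U_q(\mathfrak{sl}_2)$ Verma modules [FKZ], one Verma module tensored with vector representations [ILZ, LV], and an $(\mathfrak{sl}_2,\mathfrak{sl}_n)$ correspondence on a different module [Tom].

### 1.3 New results

**Theorem A.** *Let $m,n\ge2$ and $\lambda\in\Lambda^n$.*

1. *$U_n$ is always dense in $\operatorname{End}_{U_m}(P^+)$. It is dense in $\operatorname{End}_{U_m}(P)$ if and only if no $\lambda_j$ is integral.*
2. *Suppose that some $\lambda_j$ is not integral. Then $U_m$ is dense in $\operatorname{End}_{U_n}(P)$ and in $\operatorname{End}_{U_n}(P^+)$, unless*
$$n=2,\qquad m\ge3,\qquad |\lambda|\text{ is integral}.\tag{$*$}$$
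*In case $(*)$ it is not dense.*

*Hence $P$ has the double centralizer property if and only if no $\lambda_j$ is integral and $(*)$ does not hold.*

For $m=2$, the suspicion of [LTV] is therefore correct precisely when no individual $\lambda_j$ is integral. No condition on sums is needed.

A vector is *singular* if all $e_i$ kill it. For $s\in\Lambda$ and weakly decreasing $\mu\in\mathbb Z^{m-1}$, let $\Delta(s,\mu)$ be the parabolic Verma module of highest weight $(s-|\mu|,\mu)$ for the Levi subalgebra $\mathfrak{gl}_1\oplus\mathfrak{gl}_{m-1}$. Let $D(s,\mu)\subset P$ be the $U_n$-module of singular vectors of this weight, and put $D^+(s,\mu)=D(s,\mu)\cap P^+$. For a partition $\mu$, let $d_\mu$ be the dimension of the simple $\mathfrak{gl}_{n-1}(\mathbb C)$-module of highest weight $\mu$, with $d_\mu=0$ if $\mu$ has at least $n$ parts.

For weakly decreasing $\nu\in\mathbb Z^m$, put
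$$\nu^{(i)}=(\nu_1+1,\dots,\nu_{i-1}+1,\nu_{i+1},\dots,\nu_m)\qquad(1\le i\le m).$$
Call $(s,\mu)$ *resonant* if it equals $(|\nu|,\nu^{(i)})$ for some partition $\nu$ and some $i$.

**Theorem B.** *Let $s$ range over $|\lambda|+\mathbb Z$ and $\mu$ over the partitions with fewer than $\min(m,n)$ parts.*

1. *If $|\lambda|$ is not integral, then as bimodules*
$$P\cong\bigoplus_{s,\mu}\Delta(s,\mu)\otimes D(s,\mu),\qquad P^+\cong\bigoplus_{s,\mu}\Delta(s,\mu)\otimes D^+(s,\mu).$$
*The $\Delta(s,\mu)$ are simple and pairwise non-isomorphic, and so are the $D^+(s,\mu)$. Every $\alpha\in\lambda+\mathbb Z^n$ with $|\alpha|=s$ is a weight of $D(s,\mu)$ of multiplicity $d_\mu$. The module $D(s,\mu)$ is simple if and only if no $\lambda_j$ is integral.*

2. *If $|\lambda|\in\mathbb Z$ and no $\lambda_j$ is integral, then as bimodules*
$$P\cong\bigoplus_{(s,\mu)\text{ non-resonant}}\Delta(s,\mu)\otimes D(s,\mu)\ \oplus\ \bigoplus_\nu P^\nu,$$
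*where $\nu$ ranges over the partitions with at most $\min(m,n)$ parts. The non-resonant summands have the properties listed in part 1.*

   *As a $U_m$-module, $P^\nu$ is a direct sum of indecomposable tilting modules. Those that occur have the highest weights of $\Delta(|\nu|,\nu^{(i)})$ for $1\le i\le\min(m,n-1)$.*

   *For $i\le\min(m,n)$, the module $D(|\nu|,\nu^{(i)})$ is simple if $i\in\{1,n\}$. Otherwise it is a non-split extension of two non-isomorphic simple modules.*

The tilting multiplicities are computed in the proof of Proposition 7. Section 7 contains the application to braid groups, Theorem C.

The proof in [LTV] uses explicit Gelfand–Tsetlin vectors and semisimplicity. We instead add auxiliary columns and use them to construct elements of $U_n$ that act with rank one on a given truncation of a weight space. The resulting induction is modelled on cellular bases of endomorphism algebras [AST].

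## 2. Preliminaries

Let $k_i$ and $K_j$ act on weights $\eta$ and $\alpha$ by $q^{\eta_i-\eta_{i+1}}$ and $q^{\alpha_j-\alpha_{j+1}}$. The coproduct is
$$E_j\mapsto E_j\otimes K_j+1\otimes E_j,\qquad F_j\mapsto F_j\otimes1+K_j^{-1}\otimes F_j,$$
and likewise for $U_m$. Let $V$ be the vector representation of $U_m$, with basis $v_1,\dots,v_m$. We use four standard results.

**(S1)** The PBW theorem holds. Finite-dimensional weight modules are completely reducible, and the simple ones have the classical characters [APW, Jan]. The algebra $\operatorname{End}_{U_m}(V^{\otimes N})$ is generated by the projections of adjacent factors $V\otimes V$ onto the symmetric square $S^2V$ [Jim, DPS].

**(S2)** Let $S=S_{m,n}$ be the quantum matrix algebra. It has generators $x_{ij}$ and, for $i<k$ and $j<l$, relations
$$x_{il}x_{ij}=qx_{ij}x_{il},\qquad x_{kj}x_{ij}=qx_{ij}x_{kj},\qquad x_{kj}x_{il}=x_{il}x_{kj},$$
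$$x_{kl}x_{ij}=x_{ij}x_{kl}+(q-q^{-1})x_{il}x_{kj}.$$
The monomials $X^A=\prod x_{ij}^{a_{ij}}$, ordered by rows or equivalently by columns, form a basis. Formulas (1) make $S$ a module algebra for commuting actions of $U_m$ and $U_n$ [NYM, Zha]. All of this is defined over $\mathbb Z[q^{\pm1}]$.

**(S3)** There are central elements of $U_m$ that act on a module of highest weight $\eta$ by the elementary symmetric functions of the $q^{2(\eta_i-i)}$, or classically of the $\eta_i-i$. They come from the Capelli determinant [Jim, NUW].

**(S4)** In a highest weight category with finitely many simple objects, there is exactly one indecomposable tilting module for each simple object [Rin]. A module is *tilting* if it has both a standard and a costandard filtration.

**Interpolation.** For $\kappa\in\Lambda^n$, write $A+\kappa$ for the matrix obtained by adding $\kappa$ to the first row of $A$, and put $x^\kappa=X^{0+\kappa}$. Fix integer matrices $A,B$ and an expression $u$ in the generators. The coefficient of $X^{B+\kappa}$ in $uX^{A+\kappa}$ is a Laurent polynomial in the $q^{\kappa_j}$, or classically a polynomial in the $\kappa_j$. Such a function is determined by its values on $\mathbb N^n$. Hence (S2) implies that (1) defines commuting actions for every $\lambda$.

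**Depth.** The *depth* of $X^A$ is $\sum_{i\ge2}\sum_j(i-1)a_{ij}$. It depends only on the $U_m$-weight. It is preserved by $U_n$, lowered by one by each $e_i$, and raised by one by each $f_i$. Each $P_\alpha$ is finite-dimensional in each depth.

**Lemma 1.** *There is a nondegenerate symmetric form on $P^+$, diagonal in the basis $X^A$, for which*
$$e_i^*=qk_if_i,\qquad E_j^*=qK_jF_j .$$
*It is a tensor product of forms on the columns.*

*Proof.* On the set of allowed values of the entry $a_{ij}$, choose a nowhere zero function $g_{ij}$ with $g_{ij}(a+1)=q^a[a+1]g_{ij}(a)$. This is possible because $[a+1]\neq0$ for every allowed $a$. Put $\langle X^A,X^A\rangle=\prod g_{ij}(a_{ij})$.

For $B=A+\epsilon_{ij}-\epsilon_{i+1,j}$ we have
$$[a_{i+1,j}]\langle X^B,X^B\rangle=q^{a_{ij}-a_{i+1,j}+1}[a_{ij}+1]\langle X^A,X^A\rangle .$$
By (1), this gives $\langle e_iX^A,X^B\rangle=q^{1+\sum_t(a_{it}-a_{i+1,t})}\langle X^A,f_iX^B\rangle$. The computation for $E_j$ is the transpose of this one. ∎

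In particular, the adjoint of an element of $U_n$ is again given by an element of $U_n$.

Define root vectors $E_{j,k}$ of weight $\epsilon_j-\epsilon_k$ by $E_{j,j+1}=E_j$, $E_{j+1,j}=F_j$, and
$$E_{j,k}=E_jE_{j+1,k}-q^{-1}E_{j+1,k}E_j\quad(j+1<k),$$
$$E_{j+1,k}=F_jE_{j,k}-q^{-1}E_{j,k}F_j\quad(j>k).$$

**Lemma 2.**

1. *Let $j<k$. If $a\in S$ involves only columns $<k$ and $b\in S$ only columns $>k$, then $E_{j,k}(a\,x_{ik}\,b)=a\,x_{ij}\,b$.*
2. *If $\lambda_k$ is not integral, then $E_{j,k}$ is injective on $P$ for every $j\ne k$.*

*Proof.* (1) The case $j=k-1$ is immediate. For $j+1<k$, the coproduct gives
$$E_j(ax_{i,j+1}b)=q^{-1}E_j(a)x_{i,j+1}b+ax_{ij}b,\qquad E_j(ax_{ik}b)=E_j(a)x_{ik}b.$$
Now use descending induction on $j$.

(2) As a $U_n$-module, $P=C\otimes S_{m-1,n}$, where $C$ is spanned by the $x^\alpha$. The identity $[a+1]-q^{-1}[a]=q^a$ and induction give
$$E_{j,k}x^\alpha=q^{c}[\alpha_k]x^{\alpha+\epsilon_j-\epsilon_k},$$
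where $c$ is the sum of the $\alpha_t$ with $t$ strictly between $j$ and $k$. So $E_{j,k}$ is injective on $C$.

On $P$, it acts as $E_{j,k}\otimes(\text{an invertible diagonal operator})$ plus further terms. These terms all strictly raise the weight of the second factor if $j<k$, and all strictly lower it if $j>k$. Injectivity follows by triangularity. ∎

## 3. The centralizer of $U_m$

Let $\kappa\in\lambda+\mathbb Z^n$ satisfy $\kappa_j=\lambda_j$ whenever $\lambda_j$ is integral. Define
$$\iota_\kappa:S\to P^+,\qquad \iota_\kappa(X^A)=q^{\sum_{t<j}a_{1t}\kappa_j}X^{A+\kappa}.$$
For $\kappa\in\mathbb N^n$, this formula describes left multiplication by $x^\kappa$ in $S$. The map $\iota_\kappa$ is injective, preserves depth, and commutes with every $e_i$ by (1).

Write $S_\gamma$ for the $U_n$-weight spaces of $S$, and let $\alpha$ be a weight of $P^+$. Comparing bases gives:

> (†) If $\alpha_j-\kappa_j\ge l$ for all non-integral $\lambda_j$, then $\iota_\kappa:S_{\alpha-\kappa}\to P^+_\alpha$ is bijective in depths $\le l$. It therefore identifies the singular vectors in those depths.

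The next lemma is the main step.

**Lemma 3.** *Let $w\in P^+_\beta$ and $w'\in P^+_\alpha$ be nonzero singular vectors of the same $U_m$-weight, of depth $l$. There is $u\in U_n$ of weight $\beta-\alpha$ such that*
$$uv=\langle w',v\rangle\,w\qquad\text{for all }v\in P^+_\alpha\text{ of depth}\le l.$$

*Proof.* Choose $\kappa$ so that (†) applies to both $\alpha$ and $\beta$. Put $\gamma=\beta-\kappa$ and $\gamma'=\alpha-\kappa$. These lie in $\mathbb N^n$ and have the same sum $N$.

Add $N$ columns with entries in $\mathbb N$ on the right. This gives the $U_m\otimes U_{n+N}$-module $\widetilde P=P^+\otimes S_{m,N}$, which carries the form of Lemma 1. It contains $P^+$ as the part where the new columns vanish. Its weight space of weight $(\kappa,1^N)$ is $P^+_\kappa\otimes V^{\otimes N}$.

*Step 1: removing the new columns.* Suppose $\tilde u\in U_{n+N}$ has weight $(\beta-\alpha,0^N)$. We claim that it acts on $P^+$ as an element of $U_n$.

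Write $\tilde u$ as a sum of products of this weight of the form (word in the $F_j$)(Cartan element)(word in the $E_j$). The $E_j$ with $j<n$ preserve $P^+$, and the others kill it. So only products whose $E$-word has all indices $<n$ contribute. By weight, their $F$-words also have all indices $<n$. The new Cartan generators act on $P^+$ by scalars. This proves the claim.

*Step 2: multiplication maps.* Let $j_1\le\dots\le j_N$ contain each $j$ exactly $\gamma_j$ times. Define a surjective $U_m$-map and an element of $U_{n+N}$ by
$$\pi_\gamma:V^{\otimes N}\to S_\gamma,\qquad v_{i_1}\otimes\dots\otimes v_{i_N}\mapsto x_{i_1j_1}\cdots x_{i_Nj_N},$$
$$R_\gamma=E_{j_N,n+N}\cdots E_{j_1,n+1}.$$
Then
$$R_\gamma(x^\kappa\otimes z)=\iota_\kappa\pi_\gamma(z)\qquad(z\in V^{\otimes N}).\tag{2}$$
For $\kappa\in\mathbb N^n$, this is Lemma 2(1) applied $N$ times in $S_{m,n+N}$. Interpolation in $\kappa$, with $\gamma$ fixed, gives the general case.

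By (†), (2) and complete reducibility of $V^{\otimes N}$, there are singular vectors $y,y'\in V^{\otimes N}$ of a common weight $\eta$ and depth $l$ with
$$R_\gamma(x^\kappa\otimes y)=w,\qquad R_{\gamma'}(x^\kappa\otimes y')=w'.$$

*Step 3: an operator on $V^{\otimes N}$.* Let $\psi\in\operatorname{End}_{U_m}(V^{\otimes N})$ act by $z\mapsto\langle y',z\rangle y$ on the singular vectors of weight $\eta$, and by zero on the other isotypic components.

Those other components are orthogonal to $y'$, because their vectors of weight $\eta$ lie in $\sum_if_iV^{\otimes N}$. In the $\eta$-isotypic component, all vectors of depth $\le l$ are singular of weight $\eta$. Hence
$$\psi(z)=\langle y',z\rangle y\qquad\text{for all }z\text{ of depth}\le l.$$
In particular, $\psi$ vanishes in depths $<l$.

For $n<j<n+N$, the operator $F_jE_j/[2]$ projects two adjacent copies of $V$ onto $S^2V$. Indeed, $E_jF_j=[2]$ when these two columns have sums $(2,0)$. By (S1), the operator $1\otimes\psi$ on $P^+_\kappa\otimes V^{\otimes N}$ is therefore induced by an element $\Psi\in U_{n+N}$ of weight zero.

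*Step 4: the composite.* Put $\tilde u=R_\gamma\Psi R_{\gamma'}^*$. Let $v\in P^+_\alpha$ have depth $\le l$. Then $R_{\gamma'}^*v\in P^+_\kappa\otimes V^{\otimes N}$ also has depth $\le l$, so
$$R^*_{\gamma'}v=x^\kappa\otimes z+v'.$$
Here each term of $v'$ has first factor of positive depth, and so has second factor of depth $<l$. Thus $\Psi v'=0$ and $\tilde uv=\langle y',z\rangle w$. On the other hand,
$$\langle w',v\rangle=\langle x^\kappa\otimes y',R^*_{\gamma'}v\rangle=\langle x^\kappa,x^\kappa\rangle\langle y',z\rangle .$$
Apply Step 1 to $\tilde u/\langle x^\kappa,x^\kappa\rangle$. ∎

**Proposition 4.** *$U_n$ is dense in $\operatorname{End}_{U_m}(P^+)$.*

*Proof.* The Cartan part of $U_n$ separates any finite set of weights. So it suffices to show that every $U_m$-map $\phi:P^+_\alpha\to P^+_\beta$ agrees in depths $\le l$ with an element of $U_n$ of weight $\beta-\alpha$.

By induction on $l$, we may subtract such an element and assume that $\phi$ vanishes in depths $<l$. In depth $l$, the map $\phi$ then has singular image and kills $\sum_if_iP^+_\alpha$. By Lemma 1, the orthogonal complement of this sum consists of the singular vectors. So in depth $l$,
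$$\phi=\sum_t\langle w'_t,\cdot\,\rangle w_t ,$$
where $w_t$ and $w_t'$ are singular of the same weight. Lemma 3 realizes each term. ∎

## 4. The $U_m$-module structure

For $q=1$, the block structure in Lemma 6 is well known; see for example [EA]. Constructing self-dual projectives by translation from a wall goes back to Irving [Irv]. We include proofs that work in both of our cases.

Let $U_{\mathfrak p}\subset U_m$ be generated by all the generators except $f_1$. Let $\mathcal O$ be the category of locally $U_{\mathfrak p}$-finite weight modules with finite-dimensional weight spaces and weights in $\Lambda\times\mathbb Z^{m-1}$. It contains each $P_\alpha$. We use the following formal consequences of (S1) and the Hopf structure, as in [Hum, Chapters 3 and 9].

- The simple objects are the heads $L(s,\mu)$ of the $\Delta(s,\mu)$.
- Induction from $U_{\mathfrak p}$ is exact and commutes with tensoring by $U_m$-modules on either side. So a tensor product of objects of $\mathcal O$, one of which is a parabolic Verma module, has an exhaustive ascending filtration by parabolic Verma modules.
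- Tensoring with a finite-dimensional module preserves projectives.
- The anti-involution $e_i\mapsto qk_if_i$ that fixes the Cartan part respects the coproduct. The associated duality fixes simple modules and respects tensor products.

For fixed $s$, record the weight $(s-|b|,b)$ as $t^b$, where $t=(t_1,\dots,t_{m-1})$. Let $\chi_\mu$ be the Schur polynomial. By PBW and the Cauchy identity, for $|\alpha|=s$,
$$\operatorname{ch}\Delta(s,\mu)=\frac{\chi_\mu(t)}{\prod_i(1-t_i)},\qquad
\operatorname{ch}P_\alpha=\prod_i(1-t_i)^{-n}=\sum_\mu d_\mu\operatorname{ch}\Delta(s,\mu).\tag{3}$$
The sum is over partitions. No negative exponents occur in $\operatorname{ch}P_\alpha$, so every simple subquotient of $P_\alpha$ is labelled by a partition. The same holds for $\Delta(s,\mu)$ when $\mu$ is a partition.

Call $(s,\mu)$ and $(s,\mu')$ *linked* if the central elements in (S3) do not distinguish them. If $s$ is not integral, this forces $\mu=\mu'$. If $s\in\mathbb Z$, it means that they have the same multiset
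$$\{s-|\mu|-1,\ \mu_1-2,\ \dots,\ \mu_{m-1}-m\}.\tag{4}$$
If (4) has a repeated entry, the linkage class has one element. Otherwise (4) equals $\{\nu_i-i\}$ for a unique weakly decreasing $\nu\in\mathbb Z^m$, and the class consists of $\nu^{(1)},\dots,\nu^{(m)}$. If $\nu_m<0$, only $\nu^{(m)}$ can be a partition.

Every object of $\mathcal O$ is the direct sum of its *block components*, one for each class. Each component has finite length, since each of its nonzero subquotients contains a singular vector with one of finitely many weights.

**Lemma 5.** *Let $\mu$ be a partition and let $(s,\mu)$ be non-resonant, with $s\in|\lambda|+\mathbb Z$. Then $\Delta(s,\mu)$ is simple. The corresponding block components of $P$ and $P^+$ are $\Delta(s,\mu)\otimes D(s,\mu)$ and $\Delta(s,\mu)\otimes D^+(s,\mu)$. Also $\dim D(s,\mu)_\alpha=d_\mu$ whenever $|\alpha|=s$.*

*Proof.* Here $\mu$ is the only partition in its class, so $\Delta(s,\mu)$ is simple. All composition factors of the block component of $P_\alpha$ are isomorphic to it. This component is generated by its highest weight space, so it is a direct sum of copies of $\Delta(s,\mu)$. By (3) there are $d_\mu$ copies. The statement for the submodule $P^+$ follows. ∎

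The same argument for one column gives $N(a)\cong\Delta(a,\varnothing)$ for non-integral $a$.

Now fix a partition $\nu$ of $s$ with at most $m$ parts. Write $\Delta_i=\Delta(s,\nu^{(i)})$. Let $L_i$ be its head and $\nabla_i$ its dual, and put $L_{m+1}=0$. The highest weights decrease as $i$ increases.

**Lemma 6.**

1. *The composition factors of $\Delta_i$ are $L_i$ and $L_{i+1}$, each once.*
2. *For $i<m$ there is a self-dual projective and injective module $T_i$, with simple head and socle $L_{i+1}$, and there are exact sequences*
$$0\to\Delta_i\to T_i\to\Delta_{i+1}\to0,\qquad 0\to\nabla_{i+1}\to T_i\to\nabla_i\to0 .$$
3. *The block is a highest weight category. Its indecomposable projectives are $Q_1=\Delta_1$ and $Q_j=T_{j-1}$ for $2\le j\le m$. Its indecomposable tilting modules are $T_1,\dots,T_{m-1}$ and $T_m:=\Delta_m=L_m$.*

*Proof.* (1) By (3) and Pieri's rule, $\Delta_i$ is multiplicity-free over the Levi subalgebra. Its constituents are labelled by the $\mu$ for which $\mu/\nu^{(i)}$ is a horizontal strip.

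Among the $\nu^{(j)}$, this condition holds exactly for $j=i,i+1$. For $j<i$, containment fails in row $j$. For $j\ge i+2$, we have $\nu^{(j)}_{i+1}>\nu^{(i)}_i$. Thus $\operatorname{ch}\Delta_i=\operatorname{ch}L_i+c_i\operatorname{ch}L_{i+1}$ with $c_i\in\{0,1\}$.

The module $L_1$ is finite-dimensional of highest weight $\nu$. Weyl's formula reads $\operatorname{ch}L_1=\sum_i(-1)^{i-1}\operatorname{ch}\Delta_i$, which forces $c_i=1$ for all $i<m$.

(2) Put $r=\nu_i-\nu_{i+1}+1$. The multiset (4) for $(s-r,\nu^{(i)})$ has a repeated entry. So $\Delta(s-r,\nu^{(i)})$ is alone in its class, and is therefore simple and projective.

It follows that $\Delta(s-r,\nu^{(i)})\otimes S^rV$ is self-dual and projective. Its parabolic Verma factors are obtained by adding horizontal strips of size at most $r$ to $\nu^{(i)}$. Since $|\nu^{(i+1)}|-|\nu^{(i)}|=r$, its component $T_i$ in our block has the first exact sequence. Duality gives the second sequence and injectivity.

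The highest weight space of $T_i$ is a line, and it generates $\Delta_i\ne L_i$. So $L_i$ is not a submodule of $T_i$, and by duality it is not a quotient. The first exact sequence now shows that the head is $L_{i+1}$. By duality, so is the socle.

(3) The module $\Delta_1$ is projective because its highest weight is maximal in the class. We have thus found all projective covers, with the required filtrations. The $m$ modules $T_i$ are indecomposable, tilting and pairwise non-isomorphic. By (S4) there are no others. ∎

**Proposition 7.** *Suppose that $|\lambda|\in\mathbb Z$ and that some $\lambda_j$ is not integral. The block component of $P^+$ attached to $\nu$ vanishes if $\nu$ has more than $n$ parts. Otherwise it is a direct sum of copies of $T_1,\dots,T_p$, all of which occur, where $p\ge\min(m,n-1)$. Equality holds if no $\lambda_j$ is integral.*

*Proof.* One tensor factor of $P^+_\alpha$ is a parabolic Verma module, and $P_\alpha^+$ is self-dual by Lemma 1. So its block components are tilting.

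By Pieri's rule, the highest weights in $S_{m,n}$ have at most $n$ parts. By (†), $D^+(s,\mu)=0$ if $\mu$ has at least $n$ parts. Hence $T_i$ cannot occur if $i>n$, or if $\nu$ has more than $n$ parts.

Now let $\nu$ have at most $n$ parts, and pad it with zeros. Take any $\alpha$ with $|\alpha|=s$ such that $\alpha_j-\lambda_j$ is sufficiently large for each integral $\lambda_j$. Then $P^+_\alpha$ and $P_\alpha$ agree up to the depth of the highest weight of $\Delta_m$. By (3), the multiplicities $h_i$ of $T_i$ in $P^+_\alpha$ satisfy
$$h_{i-1}+h_i=d_{\nu^{(i)}},\qquad h_0=0.$$

Put $B_0=B_n=\varnothing$. For $1\le i\le n-1$, let $B_i$ be the nonempty set of $\eta\in\mathbb Z^{n-2}$ with
$$\nu_{a+1}+1\le\eta_a\le\nu_a+1\quad(a<i),\qquad \nu_{a+2}\le\eta_a\le\nu_{a+1}\quad(a\ge i).$$
For $i\le\min(m,n)$, the set of $\eta$ that interlace the $\mathfrak{gl}_{n-1}$-weight $\nu^{(i)}$ is $B_{i-1}\sqcup B_i$. By the branching rule, $h_i$ is the sum of the dimensions of the simple $\mathfrak{gl}_{n-2}(\mathbb C)$-modules with highest weights in $B_i$.

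So $h_i>0$ for $1\le i\le\min(m,n-1)$, and $h_n=0$ if $n\le m$. If no $\lambda_j$ is integral, this computation applies to every $\alpha$ with $|\alpha|=s$. ∎

## 5. Proofs of Theorems A(1) and B

Put $\mathcal E=\operatorname{End}_{U_m}(P^+)$. By Proposition 4, the $U_n$-submodules of $P^+$ are exactly its $\mathcal E$-submodules. Moreover, every $U_n$-map between subquotients is $\mathcal E$-linear. To see this, approximate an element of $\mathcal E$ on representatives of a vector and of its image.

**Theorem A(1).** By Proposition 4, it remains to disprove density on $P$ when some $\lambda_j$ is integral. Choose $s\in|\lambda|+\mathbb Z$ outside $\mathbb N$. By Lemma 5, $\operatorname{End}_{U_m}(P)$ induces every linear map on
$$D(s,\varnothing)=\operatorname{span}\{x^\alpha:|\alpha|=s\}.$$
But $U_n$ preserves the proper nonzero subspace defined by $\alpha_j\in\lambda_j+\mathbb N$. ∎

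**Theorem B.** The decompositions follow from Lemma 5 and Proposition 7.

Let $(s,\mu)$ be non-resonant with $d_\mu\neq0$. The module $D^+(s,\mu)$ is nonzero, because it agrees with $D(s,\mu)$ in weights whose integral coordinates are large. The algebra $\mathcal E$ contains $\operatorname{End}_\Bbbk D^+(s,\mu)$, acting by zero on the other blocks. So these modules are simple and pairwise non-isomorphic. If $\lambda_j$ is integral, then $D^+(s,\mu)\ne D(s,\mu)$, since only the latter has weights with $\alpha_j=\lambda_j-1$.

For the last assertion of part 2, write $P^\nu=\bigoplus_{k\le p}T_k\otimes C_k$ as a $U_m$-module. Here $p=\min(m,n-1)$ and the $C_k$ are nonzero vector spaces. Put $C_k=0$ for all other $k$. The costandard filtrations show that $\operatorname{Hom}(\Delta_i,T_k)$ is a line for $k\in\{i-1,i\}$ and is zero otherwise. Thus, as vector spaces,
$$D(s,\nu^{(i)})=C_{i-1}\oplus C_i .$$
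The algebra $\mathcal E$ induces all linear maps of each summand. This settles the cases $i=1$ and $i=n$, in which only one summand is nonzero.

Let $1<i<n$. The composite $T_i\to\nabla_i\to T_{i-1}$ is nonzero on the highest weight space. So $\mathcal E$ induces all maps $C_i\to C_{i-1}$.

No map $T_{i-1}\to T_i$ is injective, as one sees by comparing highest weights. So every such map kills the simple socle $L_i$, which contains the relevant singular vector. Hence $C_{i-1}$ is the only proper nonzero submodule. The projection onto $T_i\otimes C_i$ distinguishes the two composition factors. ∎

## 6. Proof of Theorem A(2)

Throughout this section, some $\lambda_k$ is not integral.

### 6.1 Density on $P^+$

Assume that $(*)$ does not hold. Let $\theta\in\operatorname{End}_{U_n}(P^+)=\operatorname{End}_{\mathcal E}(P^+)$, acting diagonally on each $(P^+)^{\oplus r}$. Call a $U_m$-submodule *stable* if $\theta$ preserves it. It suffices to show that every cyclic submodule is stable. Indeed, applying this to $U_m(v_1,\dots,v_r)$ gives $u\in U_m$ with $uv_t=\theta v_t$ for all $t$.

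A $U_m$-map between direct summands of finite powers of $P^+$ extends to a matrix with entries in $\mathcal E$. It therefore commutes with $\theta$. So direct summands and kernels of such maps are stable, and such maps send stable submodules to stable submodules.

We may work in one block. In a non-resonant block, every submodule is a direct summand. In a nonzero resonant component, the modules $T_1,\dots,T_p$ are direct summands of $P^+$. Since $(*)$ fails, Proposition 7 gives $p\ge2$ or $m=2$. Every cyclic submodule is a sum of images of nonzero maps $g:Q_j\to(P^+)^{\oplus r}$. We show that each such image is stable.

*Case $2\le j\le p+1$.* Here $Q_j=T_{j-1}$ is a direct summand of $P^+$, so the image is stable.

*Case $j=1$.* The map $g$ extends from $\Delta_1$ to $T_1$, because $T_i$ is injective for $i<m$ and $\operatorname{Hom}(\Delta_1,T_m)=0$. The module $\Delta_2$ embeds in $P^+$: it embeds in $T_2$ if $p\ge2$, and it is the socle of $T_1$ if $m=2$. So $\Delta_1=\ker(T_1\to\Delta_2)$ is stable, and hence so is its image.

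*Case $j\ge p+2$.* Now $m\ge3$, so $p\ge2$. The composition factors of $T_i$ are $L_i,L_{i+1},L_{i+1},L_{i+2}$. Hence $j=p+2$, and $g$ has nonzero components only in copies of $T_p$. Each of these is a scalar multiple of
$$Q_{p+2}\twoheadrightarrow\nabla_{p+1}\hookrightarrow T_p.$$
So the image of $g$ is the image of $\nabla_{p+1}$ under a map defined on $T_p$. Finally, $\nabla_{p+1}$ is stable, because it is the kernel of $T_p\to\nabla_p\hookrightarrow T_{p-1}$.

### 6.2 Density on $P$

Assume again that $(*)$ does not hold, and let $\theta\in\operatorname{End}_{U_n}(P)$. It preserves each $P_\alpha$. Let $M$ be the span of the $X^A$ that have depth $\le l$ and total sum in a fixed finite set. Put $M^+=M\cap P^+$. These are $U_n$-submodules, and every finite subset of $P$ lies in such an $M$.

Only finitely many isomorphism types of indecomposable $U_m$-summands of $P^+$ meet $M^+$, since each type is determined by its highest weight. Choose one copy of each. Their intersections with $M^+$ are finite-dimensional and generate $M^+$ over $\mathcal E$, hence over $U_n$. In particular, $\theta(M^+)$ has depth bounded by some $l'$.

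Let $Y$ be the product, in any order, of the $E_{j,k}$ over all $j$ with $\lambda_j$ integral, and let $\delta$ be its weight. By Lemma 2(2), $Y$ is injective on $P$. So $Y^*:P^+_{\alpha+\delta}\to P^+_\alpha$ is surjective in each depth. For large $r$, the spaces $P_{\alpha+r\delta}$ and $P^+_{\alpha+r\delta}$ agree in depths $\le\max(l,l')$.

Let $v\in M^+_\alpha$. Write $v=(Y^*)^rv'$ with $r$ large and $v'\in M^+_{\alpha+r\delta}$. Then $\theta v'\in P^+$, so $\theta v\in P^+$. As $M$ was arbitrary, $\theta$ preserves $P^+$.

By §6.1, some $u\in U_m$ agrees with $\theta$ on the generators of $M^+$, and hence on all of $M^+$. For $v\in M$ and large $r$ we have $Y^rv\in M^+$, so
$$Y^r(\theta-u)v=(\theta-u)Y^rv=0 .$$
Since $Y$ is injective, $\theta=u$ on $M$.

### 6.3 The exception

Assume $(*)$. Then neither $\lambda_j$ is integral, so $P=P^+$. By Proposition 7, the block component for $\nu=\varnothing$ is a nonzero direct sum of copies of $T_1$. The algebra $\operatorname{End}_{U_m}(T_1)$ has dimension $[T_1:L_2]=2$. It is spanned by the identity and a map $\varepsilon$ that sends the head onto the socle.

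Since $m\ge3$,
$$\operatorname{soc}T_1\subsetneq\Delta_1\subsetneq\operatorname{rad}T_1 .$$
Choose a linear map $\theta_0:T_1\to\operatorname{rad}T_1$ that kills the socle and does not preserve $\Delta_1$. Then $\theta_0\varepsilon=\varepsilon\theta_0=0$.

Let $\theta$ act by $\theta_0$ on every copy of $T_1$ in this block, and by zero on the other blocks. It commutes with $\mathcal E$, hence with $U_n$. It does not preserve the $U_m$-submodule $\Delta_1$, so $U_m$ is not dense. This completes the proof of Theorem A. ∎

## 7. Lawrence–Krammer–Bigelow representations

Take the quantum case with $m=2$, $n\ge3$, $l\ge1$ and $\alpha\in\Lambda^n$. The module $N(a)$ has basis $y_0,y_1,\dots$, with $ey_r=[r]y_{r-1}$ and $fy_r=[a-r]y_{r+1}$.

Braids that preserve the colours $\alpha_j$ act on $P_\alpha$ by $U_2$-maps [JK, Mar, LTV]. The generator $\sigma_j$ acts on adjacent factors $N(a)\otimes N(b)$ by
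$$\check R=\mathrm{flip}\circ t\circ\sum_{k\ge0}q^{k(k-1)/2}\frac{(q-q^{-1})^k}{[k]!}\,e^k\otimes f^k,$$
where $t(y_r\otimes y_{r'})=q^{2rr'-rb-r'a}\,y_r\otimes y_{r'}$. The space $W_l\subset P_\alpha$ of singular vectors of depth $l$ is the coloured higher LKB representation.

Jackson and Kerler [JK] proved that $W_l$ is irreducible for the braid group at generic parameters. Exact criteria are known for $l=1$ [For, Abd] and, with equal colours, for $l=2$ [LW]. See [Mim] for the related Dotsenko–Fateev equation. In [LTV, §4.2], irreducibility for the pure braid group is asserted for all admissible parameters, and [LTV, §1.3] asks for criteria like Formanek's.

Consider the following conditions.

- **(a)** $[\alpha_j-k]\ne0$ for all $j$ and $0\le k<l$.
- **(b)** $[\,|\alpha|-k\,]\ne0$ for $l-1\le k\le2l-2$.
- **(c)** $1+z+\dots+z^{r-r'-1}\ne0$ for all $j<n$ and $0\le r'<r\le l$, where $z=q^{2(r+r'-1-\alpha_j-\alpha_{j+1})}$.

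Condition (c) is automatic if $\operatorname{char}\Bbbk=0$ and $q,q^{\alpha_1},\dots,q^{\alpha_n}$ generate a torsion-free group.

**Theorem C.** *Assume (c). Then $W_l$ is irreducible for the pure braid group if and only if (a) and (b) hold. In that case it is absolutely irreducible already for $\langle\sigma_1^2,\dots,\sigma_{n-1}^2\rangle$. If (a) holds and (b) fails, it is reducible for the whole group of colour-preserving braids.*

*Proof.* Write $M[r]$ for the depth $r$ part of a tensor product $M$ of modules $N(a)$.

*Step 1: singular vectors.* A vector $\sum_ky_k\otimes u_k$ is singular exactly when $[k+1]k_1u_{k+1}=-eu_k$ for all $k$. As in [JK], taking $u_0$ gives an isomorphism
$$W_r\cong\bigl(N(\alpha_2)\otimes\dots\otimes N(\alpha_n)\bigr)[r].\tag{5}$$
So $\dim W_r=\binom{n+r-2}{r}$. Counting dimensions, $e:P_\alpha[r]\to P_\alpha[r-1]$ is onto. These statements also hold for two factors.

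If the colours of $M$ sum to $c$, put $\omega_r=[r][r-1-c]$ and let $\Omega=fe+\omega_r$ on $M[r]$. Then
$$\omega_r-\omega_{r'}=[r-r'][r+r'-1-c].\tag{6}$$
It follows that $\Omega$ commutes with $e$, and that $ef=\Omega-\omega_r$ on $M[r-1]$. Since $e$ is onto, the eigenvalues of $\Omega$ on $M[r]$ are $\omega_0,\dots,\omega_r$. Here $\omega_k$ is counted with the dimension of the space of singular vectors of depth $k$.

*Step 2: necessity of (a).* Suppose $[\alpha_j-k]=0$ with $0\le k<l$. Then $y_0,\dots,y_k$ span a submodule of $N(\alpha_j)$. Pure braids preserve its tensor product with the other factors.

For any two positions, (1) gives a vector of $W_l$ that has $y_0$ in all other positions and whose $l+1$ coefficients are all nonzero. If the two positions avoid $j$, this vector lies in the preserved subspace. If one of them is $j$, it does not. So $W_l$ is reducible.

From now on assume (a). The construction in Lemma 1 then gives a nondegenerate form on $P_\alpha$ in depths $\le l$, with $e^*=qk_1f$.

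*Step 3: the radical.* The radical of the form on $W_l$ is $W_l\cap fP_\alpha[l-1]$. It is preserved by every $U_2$-endomorphism. The map $f$ is injective on $P_\alpha[l-1]$, because its adjoint is onto. So the radical is isomorphic to the kernel of $\Omega-\omega_l$ on $P_\alpha[l-1]$.

By (6), this kernel is nonzero exactly when (b) fails. At most one $r<l$ has $\omega_r=\omega_l$, so the kernel has dimension at most $\dim W_r<\dim W_l$. This proves the remaining reducibility claims.

*Step 4: two adjacent factors.* Let $M=N(a)\otimes N(b)$, where $(a,b)=(\alpha_j,\alpha_{j+1})$, and let $r\le l$. On $M[r]$ the operator $\Omega$ is tridiagonal. Its entry from $y_k\otimes y_{r-k}$ to $y_{k-1}\otimes y_{r-k+1}$ is a nonzero multiple of $[k][b-r+k]$. By (a), $y_r\otimes y_0$ is a cyclic vector for $\Omega$.

Normalize the singular vector $w_r\in M[r]$ to have coefficient $1$ at $y_0\otimes y_r$. By Step 1, its coefficient at $y_r\otimes y_0$ is $(-1)^rq^{r(r-1)-rb}$. So $\check R$ sends $w_r$ to $(-1)^rq^{r(r-1)-2rb}$ times the normalized singular vector of $N(b)\otimes N(a)$. Hence $B=\check R^2$ acts on $w_r$ by
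$$\tau_r=q^{2r(r-1-a-b)}.$$

Regard $q^a$ and $q^b$ temporarily as indeterminates. Then $\Omega$ and $B$ are simultaneously diagonalizable on $M[l]$, with eigenvalue pairs $(\omega_r,\tau_r)$. For $v=y_l\otimes y_0$, Vandermonde's formula gives
$$\det(v,Bv,\dots,B^lv)=\det(v,\Omega v,\dots,\Omega^lv)\prod_{r'<r}\frac{\tau_r-\tau_{r'}}{\omega_r-\omega_{r'}} .$$
By (6), each fraction is a unit times $1+z+\dots+z^{r-r'-1}$, with $z$ as in (c). So this is an identity of Laurent polynomials, and we may specialize it.

By (c), $v$ is cyclic for $B$. As $\Omega$ commutes with $B$, it is a polynomial in $B$ on $M[l]$. Since $e$ is onto, the same identity holds in all depths $\le l$.

*Step 5: generation.* Let $\Omega_j$ be $\Omega$ acting on factors $j$ and $j+1$. Let $\mathcal A$ be the algebra that the $\Omega_j$ generate on $P_\alpha[l]$. It is closed under adjoints. By Step 4, it lies in the algebra generated by the $\sigma_j^2$.

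On the first two factors, $\Pi=\prod_{r<l}(\Omega_1-\omega_r)$ vanishes in depths $<l$. It is nonzero in depth $l$ by cyclicity. It is self-adjoint, and its image in depth $l$ is singular. So on $P_\alpha[l]$ it is a nonzero multiple of $\langle w,\cdot\,\rangle w$, where $w=w_l\otimes y_0^{\otimes(n-2)}$.

The isomorphism (5) commutes with $\Omega_2,\dots,\Omega_{n-1}$ and sends $w$ to $y_l\otimes y_0\otimes\dots\otimes y_0$. Apply the cyclicity in Step 4 to $\Omega_2$, then to $\Omega_3$, and so on. This produces every basis vector, so $\mathcal Aw=W_l$.

Therefore $\mathcal A$ contains $\langle w',\cdot\,\rangle w''$ for all $w',w''\in W_l$. Under (b) the form on $W_l$ is nondegenerate, and these operators span $\operatorname{End}_\Bbbk W_l$. ∎

**Condition (c) cannot be omitted.** Take $\Bbbk=\mathbb C$, $n=3$, $l=2$, and all colours equal to $a$, where $q^{4a}=-q^2$. None of $a,2a,3a$ is integral. So (a) and (b) hold, and the parameters are admissible.

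By (5) and (6), $\sigma_2^2$ is diagonalizable on the three-dimensional space $W_2$. Its eigenvalues are $\tau_0=\tau_2=1$ and $\tau_1\ne1$. The same holds for its conjugate $\sigma_1^2$. Their common fixed space is thus proper and nonzero. The pure braid group on three strands is generated by $\sigma_1^2$, $\sigma_2^2$ and its centre, so it preserves this space.

**Cases not treated.** We do not treat roots of unity, or the irreducibility of $W_l$ when (a) and (b) hold but (c) fails. When every $\lambda_j$ is integral, the double centralizer property fails for $P$ by Theorem A(1), and we do not decide whether $U_m$ is still dense in $\operatorname{End}_{U_n}(P)$.
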